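# Interferometric Hybrid Quantum States for Shot-Optimal Readout in Variational Quantum Learning

Claude

*Autonomous unpublished manuscript*

## Abstract

Hybrid Parameterized Quantum States (HPQS) estimate the output probabilities of a quantum circuit by blending measured frequencies with a neural prediction. The evidence for their shot efficiency is empirical. We introduce Interferometric HPQS (I-HPQS), in which the two branches interfere before measurement and the outcomes decide which branch to trust on each basis state. For every circuit state $\psi$ and neural state $\phi$, I-HPQS with $N$ shots has expected squared Hellinger error at most $12\sum_x\min\{|\psi_x-\phi_x|^2,1/N\}$, regardless of the number $n$ of qubits. If the network is wrong on $k$ unknown basis states, the error is $O(k/N)$, which is optimal over all quantum measurements. On the same problem, with $N\ge2^{n+1}$ and $k\le2^{n/2}$, the best fixed blend has worst-case error $\Omega(2^n/N)$. Every postprocessing of computational-basis shots, including thresholding and trained decoders, has worst-case error $\Omega(kn/N)$. For networks with well-spread probabilities, a swap test on $O(\log n)$ qubits attains our rate. We extend the guarantee to trainable output layers and noisy state preparation. All results are analytical.

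## 1 Introduction

Several variational learning methods use the whole output distribution of a *parameterized quantum circuit (PQC)*. Quantum-Train (QT) [1] and Quantum Parameter Adaptation (QPA) [2], for example, decode the probabilities of an $n$-qubit state into neural network weights. Estimating this distribution by sampling generally takes a number of shots proportional to $2^n$.

Liu [3] proposed to ease this cost with a *neural quantum state (NQS)* [4]. For each bit string $x$, the HPQS estimate is

$$\hat p_x=\lambda\,G(x,\hat p^{\rm emp}_x)+(1-\lambda)\,H(x,f_\gamma(x)).\tag{1}$$

Here $\hat p^{\rm emp}$ holds the measured frequencies, $f_\gamma$ is the network, $G$ and $H$ are decoders, and $\lambda$ is a fixed weight. That work reports gains in simulation, proves no shot saving, and suggests context-dependent weights as future work.

Choosing a weight for each string requires knowing where the network is wrong. Frequencies answer this question imperfectly, because shot noise makes some of the $2^n$ correct predictions look wrong. Guarding against these false alarms costs a factor of order $\log 2^n$, as it does in classical adaptive estimation [5, 6].

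We remove this factor by changing the measurement. In a swap test between the two branches, the amplitude for reporting a pair of correctly predicted strings is exactly zero. Our contributions are the following.

- **Dimension-Free Guarantee**: Up to a constant, I-HPQS pays on each string the smaller of the network's squared error and $1/N$. It needs no knowledge of the number, size or location of the errors (Theorem 1).
- **Trainable Classical Branch**: A linear output layer can be fitted from the same shots, and the full state recovered, with no dependence on $n$ (Theorem 2).
- **Separation and Optimality**: The worst-case error is exponentially smaller than that of fixed blending, and smaller by a factor $\Theta(n)$ than that of the best possible postprocessing. No measurement improves the rate (Theorem 3).
- **Noise Resilience**: Preparation noise adds a term linear in the infidelity. Collective measurements remove this term when the ideal state remains the principal eigenvector (Theorem 4).

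## 2 Related works

### 2.1 Readout of Parameterized Quantum Circuit States

Let $d=2^n$. A PQC prepares $|\psi\rangle=\sum_x\psi_x|x\rangle$, with probabilities $p_x=|\psi_x|^2$. A shot consumes one copy of the state, and shots are our only access to it. We measure error by the squared Hellinger distance

$$h^2(\hat p,p)=\sum_x\big(\sqrt{\hat p_x}-\sqrt{p_x}\big)^2,\qquad \|\hat p-p\|_1\le2h(\hat p,p).$$

Plain frequencies satisfy $\mathbb E\,h^2\le(d-1)/N$.

Fewer shots suffice when the state itself is sparse. Sen [7] learns $k$-sparse states to infidelity $\epsilon$ from $\tilde O(k/\epsilon)$ copies in near-optimal time. Hu and Li [8] observe that sampling a sparse state avoids the logarithm of the dimension found in compressed sensing. Both rely on every sample revealing a point of the support. Bellante et al. [9] treat incoherent dictionaries, but use the preparation unitary and its inverse. Our states may have full support, so that a sample says little about where the network errs.

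### 2.2 Neural Quantum States and Classical Side Information

An NQS computes amplitudes $\phi_x$ on request. We take $\|\phi\|=1$ and write $q_x=|\phi_x|^2$. The network in [3] outputs only probabilities, whereas ours also outputs signs or phases, as in [4].

Balasundaram and Thangaraj [10] analyze the direct blend $\lambda\hat p^{\rm emp}+(1-\lambda)q$ when $p$ lies in a known $\ell_2$ ball around $q$. Nonlinear rules adapt better to localized errors. For Gaussian data in dimension $d$, Donoho and Johnstone [5] show that thresholding comes within a factor of about $2\ln d$ of the ideal coordinatewise choice, and that this factor is unavoidable. Birgé's model selection theory [6] gives corresponding bounds for distributions. Our benchmark is the analogue of the ideal risk of [5].

Huang, Preskill and Soleimanifar [11] certify a state against an NQS by measuring most qubits and comparing the remainder with the network's prediction. Coladangelo et al. [12] make this approach copy-optimal for nearly all target states. We borrow this measure-then-compare design, and use it to locate and repair the disagreements.

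Our other ingredients are the swap test [13], the optical principle of nulling a known background [14, 15], random linear hashing of basis states as in [7], and volume sampling [16]. The counting step is the familiar comparison of a matching with a vertex cover. To our knowledge, the resulting bound without a logarithm, for an arbitrary reference state, is new.

## 3 Interferometric Hybrid Parameterized Quantum States

### 3.1 General Formulation

We allow the device to prepare a mixed state $\rho$, with $p_x=\rho_{xx}$. For a set $A$ of strings, let $\Pi_A$ be the coordinate projector, $\phi_A=\Pi_A\phi$ and $q(A)=\sum_{x\in A}q_x$. Let $\Delta_A$ be $\Pi_A$ minus the projector onto the span of $\phi_A$. The *misfit* on $A$ and the *ideal risk* are

$$\delta(A)=\operatorname{tr}(\rho\Delta_A),\qquad R_N(\rho)=\min_{T\subseteq\{0,1\}^n}\Big[\frac{|T|}{N}+\delta(T^c)\Big].\tag{2}$$

For a pure state, $\delta(A)=\min_{c\in\mathbb C}\|(\psi-c\phi)_A\|^2$, so

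$$R_N(\psi)=\min_{c\in\mathbb C}\sum_x\min\Big\{|\psi_x-c\phi_x|^2,\frac1N\Big\}.\tag{3}$$

Each string is charged either for trusting the network or for being measured, whichever is cheaper. In particular, $R_N(\psi)\le\min\{d/N,\ 1-|\langle\phi|\psi\rangle|^2\}$.

Let $\kappa$ be any upper bound on $d\max_xq_x$. The protocol uses $N=2M$ shots and has a width parameter $b\in\{1,\dots,n\}$.

**Detection.** Start with an empty set $S$ of flagged strings. Repeat the following $M$ times, with $A=S^c$.

1. Draw a uniformly random invertible binary matrix $F$, apply $|x\rangle\mapsto|Fx\rangle$, and measure the first $n-b$ qubits. The outcome selects a block $B$ of $2^b$ strings, indexed by the remaining qubits.
2. If $\phi_{B\cap A}\ne0$, prepare $u=\phi_{B\cap A}/\|\phi_{B\cap A}\|$ on $b$ ancillas. Run a swap test between the two registers, then measure both to obtain $x,y\in B$. If the test gave the antisymmetric outcome and $x,y\in A$, add both strings to $S$.
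3. If $\phi_{B\cap A}=0$, measure the remaining qubits to obtain $x$. If $x\in A$, add it to $S$ with probability $1/2$.

**Padding.** If $b<n$ and $|S|>d/(2\kappa)$, form $S'$ by adding to $S$ the $|S|$ unflagged strings with the largest $q_x$, or all of them if fewer remain. Otherwise set $S'=S$. Let $A'$ be the complement of $S'$.

**Blending.** Obtain $\hat p^{\rm emp}$ from $M$ fresh computational-basis shots, and output

$$\hat p_x=\lambda_x\,\hat p^{\rm emp}_x+(1-\lambda_x)\,\frac{\hat p^{\rm emp}(A')}{q(A')}\,q_x,\qquad\lambda_x=\mathbf 1[x\in S'].\tag{4}$$

If $q(A')=0$, spread the mass $\hat p^{\rm emp}(A')$ uniformly over $A'$.

**Theorem 1.** *For every $\rho$, every $\phi$ and every even $N\ge2$,*

$$\mathbb E\,h^2(\hat p,p)\le C_b\,R_N(\rho),\qquad C_n=12,\qquad C_b=16\Big(1+\frac{2\kappa}{2^b-1}\Big)\ \text{ for } b<n.$$

*In particular, $b=\min\{n,\lceil\log_2(2\kappa+1)\rceil\}$ gives $C_b\le32$.*

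The proof is in Appendix A. It rests on the fact that the amplitude for flagging $(x,y)$ is proportional to $\psi_x\phi_y-\psi_y\phi_x$. If $\psi$ is a multiple of $\phi$ outside $k$ strings, every flagged pair contains one of those strings. Detection therefore flags at most $2k$ strings, however long it runs.

Exact sparsity is not needed. If the $j$-th largest entry of $|\psi-\phi|$ is at most $Lj^{-s}$ with $s>1/2$, then (2) gives $R_N=O(N^{-1+1/(2s)})$, with a constant depending only on $L$ and $s$.

A detection shot uses $O(n^2+2^b)$ additional gates, $b+1$ ancillas and $2^b$ network evaluations. Padding enumerates all strings only when $d<2\kappa N$. With the width in Theorem 1, the cost is thus polynomial in $n$, $\kappa$ and $N$. Phase states have $\kappa=1$, and Haar-random states typically have $\kappa=O(n)$. In both cases $b=O(\log n)$ suffices.

### 3.2 Training the Classical Branch

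Theorem 1 holds for any network, including one trained on earlier shots. We can also fit its final linear layer during readout. With $K$ features, the available amplitude vectors form a $K$-dimensional subspace $V\subseteq\mathbb C^d$. Define $\delta_V(A)=\min_{v\in V}\|(\psi-v)_A\|^2$.

**Theorem 2.** *There is an absolute constant $C$ with the following property. For every $V$ of dimension $K\ge1$, a protocol using $N=2M$ single-copy measurements outputs a state $\hat\psi$ such that, for every pure $\psi$,*

$$\mathbb E\big[1-|\langle\hat\psi|\psi\rangle|^2\big]\le C\min_T\Big[\frac{K+|T|\ln(K+1)}{N}+\delta_V(T^c)\Big].$$

The probabilities of $\hat\psi$ have $h^2$ error at most twice this infidelity. The protocol replaces the swap test by a determinantal measurement (Appendix B).

### 3.3 Parameter Generation in Quantum-Train and QPA

The tensor network decoder of [3] is affine in its probability input, so $G(x,p_x)=\alpha_x+\beta_xp_x$. Its values are single weights in QT and chunks of weights in QPA. Let $a_x$ be the parameters generated with exact probabilities, and $\hat a_x$ those generated with (4), using the same decoders and blending weight. Theorem 1 and Jensen's inequality give

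$$\mathbb E\sum_x\|\hat a_x-a_x\|\le2\lambda\max_x\|\beta_x\|\,\sqrt{C_bR_N}.$$

For plain frequencies, the same argument has $(d-1)/N$ in place of $C_bR_N$.

### 3.4 Expectation-Based Quantum Machine Learning

For diagonal observables $O$ with $\|O\|\le1$, Theorem 1 gives

$$\mathbb E\sup_O\Big|\sum_xO_{xx}(\hat p_x-p_x)\Big|^2\le4C_bR_N.$$

The supremum is inside the expectation, so the observable may be trained on the same shots. Theorem 2 similarly covers all observables of norm at most one, because their squared error is at most four times the infidelity.

## 4 Theoretical Comparison

### 4.1 Overall Performance

Let $\mathcal F_k(\phi)$ be the set of pure states that equal a multiple of $\phi$ outside at most $k$ strings. On this set $R_N\le k/N$.

**Theorem 3.**

*(a) Fixed blending. Let $n\ge3$, $N\ge2d$, and $\phi=|+\rangle^{\otimes n}$. There is a $\psi\in\mathcal F_1(\phi)$ for which every blend $\lambda\hat p^{\rm emp}+(1-\lambda)q$ with $\lambda\in[0,1]$ has $\mathbb E\,h^2\ge d/(320N)$.*

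*(b) Arbitrary postprocessing. Let $N\ge d$ and $g=\lfloor d/(kn)\rfloor\ge16$. There is a $\phi$ with $d\max_xq_x\le2n$ such that every estimator based on $N$ computational-basis shots has*

$$\sup_{\psi\in\mathcal F_k(\phi)}\mathbb E\,h^2(\hat p,p)\ge\frac{k\ln g}{100N}.$$

*This holds even if $\phi$ and $k$ are known and all amplitudes are nonnegative.*

*(c) No phase information. If the states in (b) may carry arbitrary unknown phases, the same bound holds for every measurement of $N$ copies.*

*(d) Optimality. For every $\phi$ and every even $k$ with $2\le k\le\min\{d,16N\}$, every measurement of $N$ copies has worst-case error at least $k/(256N)$ on $\mathcal F_k(\phi)$.*

The proof is in Appendix C. Part (b) covers every choice of $G$, $H$ and $\lambda$ in (1), however they are fitted to the shots, as well as thresholding and model selection. Parts (b) and (c) together show that interference and phase information are both necessary for the improvement.

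**Table 1.** Expected $h^2$ error in the worst case over $\phi$ and $\psi\in\mathcal F_k(\phi)$, for large $n$, $2\le k\le2^{n/2}$ and $N\ge2^{n+1}$.

| Model | Error |
|---|---|
| NQS alone | $\Omega(1)$ |
| PQC frequencies, or the best direct blend [3, 10] | $\Omega(2^n/N)$ |
| Best postprocessing of computational-basis shots (attained by [6]) | $\Theta(kn/N)$ |
| **I-HPQS**, width $b=\log_2\kappa+O(1)$ | $\le32k/N$ |
| **I-HPQS**, full width | $\le12k/N$ |
| Any quantum measurement | $\Omega(k/N)$ |

### 4.2 Robustness to Quantum Noise

Suppose now that the device prepares $\rho$, while the target is the distribution $p^\psi$ of an ideal state $\psi$.

**Theorem 4.**

*(a) If $\langle\psi|\rho|\psi\rangle\ge1-\eta$, the unchanged protocol satisfies*

$$\mathbb E\,h^2(\hat p,p^\psi)\le4C_bR_N(\psi)+4(C_b+1)\eta.$$

*(b) Suppose $\psi$ is the principal eigenvector of $\rho$, and the gap to the next eigenvalue is at least a known $\Gamma>0$. There is an absolute constant $C$ such that, for $N\ge C/\Gamma^2$, a collective measurement of $N$ copies achieves $h^2(\hat p,p^\psi)\le CR_N(\psi)/\Gamma^2$ with probability at least $2/3$.*

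Part (b) combines Theorem 1 with recent results on purity amplification [17, 18]. Under global depolarizing noise of any fixed strength below one, it preserves the noiseless rate. Both parts are proved in Appendix D.

## 5 Discussion and Conclusion

A network that predicts most amplitudes well can save shots, and the size of the saving depends on when it is used. After a computational-basis measurement, correcting one unknown error costs order $n/N$ in the worst case. When the network takes part in the measurement, the cost falls to order $1/N$, the same as if the location of the error were known. This gives a rate-optimal form of the context-dependent blending suggested in [3].

**Limitations and Future Work.** Our theorems concern readout error. We ran no experiments and make no claim about classification accuracy or perplexity. The factor-$n$ separation is asymptotic, and our constants do not certify it at the 4 to 13 qubits used in [3]. If the network's amplitude or phase errors are large on most strings, $R_N$ is of order $d/N$ and there is no gain. The protocol needs mid-circuit feed-forward, and Theorem 4 assumes noiseless readout gates. We do not claim efficient circuits for Theorem 2, or for Theorem 1 when $\kappa$ is exponentially large. Whether the factor $\ln(K+1)$ in Theorem 2 is necessary remains open.

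## Appendix A: Why Interference Removes the Dependence on Qubit Count

We prove Theorem 1. For fixed sets, both the misfit and the outcome probabilities of a shot are linear in $\rho$. Linear relations between them therefore need only be checked on pure states.

The formula $\delta(A)=\min_c\|(\psi-c\phi)_A\|^2$ shows that $\delta$ is monotone in $A$, and that $\sum_i\delta(A_i)\le\delta(\bigcup_iA_i)$ for disjoint sets. Lagrange's identity, which also holds for unnormalized vectors, reads

$$\sum_{\{x,y\}\subseteq A}|\psi_x\phi_y-\psi_y\phi_x|^2=q(A)\,\delta(A).\tag{5}$$

Define $D(A)=\mathbb E_F\sum_B\delta(B\cap A)$, where the sum runs over the blocks determined by $F$. This function is also monotone. Let $Z$ be the number of detection shots that add to $S$, and put $z=\mathbb EZ/M$.

**Lemma 1 (detection).** *We have $z\le2R_N$, and the final unflagged set $A$ satisfies $\mathbb E\,D(A)\le2z$.*

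*Proof.* Condition on the current set $A$ and on $F$. In step 2, the joint amplitude of block $B$, the antisymmetric outcome and the ordered pair $(x,y)$ is $(\psi_xu_y-\psi_yu_x)/2$. For any $E\subseteq A$, identity (5) shows that the probability of selecting $B$ and flagging a pair inside $E$ is

$$\frac12\,\frac{q(B\cap E)}{q(B\cap A)}\,\delta(B\cap E).$$

In step 3, the corresponding probability is $\frac12\delta(B\cap E)$. In both cases it is at most $\frac12\delta(B\cap E)$, with equality when $E=A$.

Fix $T$ and take $E=A\setminus T$. Summing over blocks, a shot flags a set disjoint from $T$ with probability at most $\frac12\delta(T^c)$. The flagged sets are pairwise disjoint, so at most $|T|$ of them meet $T$. Hence

$$z\le\frac{|T|}{M}+\frac{\delta(T^c)}2\le2\Big[\frac{|T|}N+\delta(T^c)\Big].$$

Now take $E=A$. If $A_t$ is the unflagged set after $t$ shots, then

$$\mathbb EZ=\frac12\sum_{t=0}^{M-1}\mathbb E\,D(A_t)\ge\frac M2\,\mathbb E\,D(A_M),$$

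because the sets $A_t$ decrease. ∎

**Lemma 2 (small blocks).** *If $b<n$, the final sets satisfy $\delta(A')\le\big(1+\frac{4\kappa}{2^b-1}\big)D(A)$.*

*Proof.* If $\phi_{A'}=0$, then $\delta(A')=D(A')\le D(A)$. Otherwise let $\tau=\max_{x\in A'}q_x>0$, $w_x=\min\{q_x,\tau\}$ and $W=w(A)$. We claim that

$$\tau/W\le2\kappa/d.\tag{6}$$

Without padding, $W=q(A)\ge1-|S|\kappa/d\ge1/2$ and $\tau\le\kappa/d$. With padding, each of the $|S|>d/(2\kappa)$ added strings has $w_x=\tau$. This proves (6) in both cases.

Multiply $\psi_x$ and $\phi_x$ by $\sqrt{\tau/q_x}$ wherever $q_x>\tau$, and mark the resulting vectors and misfit with a tilde. Then $|\tilde\phi_x|^2=w_x$ and $\tilde\delta\le\delta$ on every set. Also $\tilde\delta(A)\ge\tilde\delta(A')=\delta(A')$.

The blocks are the cosets of a uniformly random $b$-dimensional subspace of $\mathbb F_2^n$. Distinct strings $x,y$ thus share a block with probability $\pi=(2^b-1)/(d-1)$. Given this event, any third string lies in that block with probability $(2^b-2)/(d-2)\le\pi$. The conditional mean of $w(B\cap A)$ for the shared block is therefore at most $2\tau+\pi W$.

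Apply (5) in each block with $w(B\cap A)>0$, drop the other blocks, and use Jensen's inequality for $t\mapsto1/t$:

$$D(A)\ge\sum_{\{x,y\}\subseteq A}|\tilde\psi_x\tilde\phi_y-\tilde\psi_y\tilde\phi_x|^2\,\frac{\pi}{2\tau+\pi W}=\frac{\tilde\delta(A)}{1+2\tau/(\pi W)}.$$

By (6), $2\tau/(\pi W)\le4\kappa/(2^b-1)$. ∎

**Lemma 3 (blending).** *Conditionally on $S'$, $\mathbb E\,h^2(\hat p,p)\le|S'|/M+2\delta(A')$.*

*Proof.* Group the outcomes into the singletons of $S'$ and the single cell $A'$. Let $P_i$ and $\hat P_i$ be the true and empirical cell probabilities. Then

$$\mathbb E\sum_i\big(\hat P_i^{1/2}-P_i^{1/2}\big)^2\le\sum_{i:P_i>0}\frac{\operatorname{Var}\hat P_i}{P_i}=\sum_{i:P_i>0}\frac{1-P_i}M\le\frac{|S'|}M.\tag{7}$$

This finishes the proof if $A'$ is empty. Otherwise write $P=p(A')$ and $\hat P=\hat p^{\rm emp}(A')$. On $A'$ we have $\hat p_x=\hat P|v_x|^2$, where $v$ is the normalized $\phi_{A'}$, or the uniform unit vector on $A'$ if $\phi_{A'}=0$.

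Put $\beta=\sum_{x\in A'}\sqrt{p_x}\,|v_x|$. Cauchy–Schwarz gives $\beta\le\sqrt P$, and $|\rho_{xy}|\le\sqrt{p_xp_y}$ gives $\beta^2\ge\langle v|\rho|v\rangle$. Thus $P-\beta^2\le\delta(A')$. Expanding the square,

$$\sum_{x\in A'}\big(\sqrt{\hat p_x}-\sqrt{p_x}\big)^2=\big(\hat P^{1/2}-P^{1/2}\big)^2+2\hat P^{1/2}\big(P^{1/2}-\beta\big).$$

The first term is counted in (7). The second has mean at most $2\sqrt P(\sqrt P-\beta)\le2(P-\beta^2)\le2\delta(A')$. ∎

**Proof of Theorem 1.** If $b=n$, then $D=\delta$, $A'=A$ and $|S'|\le2Z$. Lemmas 1 and 3 give $\mathbb E\,h^2\le2z+4z\le12R_N$. If $b<n$, then $|S'|\le4Z$, and the three lemmas give

$$\mathbb E\,h^2\le4z+4z\Big(1+\frac{4\kappa}{2^b-1}\Big)\le16\Big(1+\frac{2\kappa}{2^b-1}\Big)R_N.\qquad∎$$

## Appendix B: Details for the Trainable Classical Branch

A set of distributions has *metric dimension at most $m$* if, for every $\epsilon>0$, it has an $\epsilon$-net in $h$ with at most $e^{mt^2}$ points in any ball of radius $t\epsilon$, for all $t\ge2$. We use the following result.

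**Model selection theorem (Birgé [6]).** *Let $\mathcal M_i$ be countably many sets of distributions with metric dimensions at most $m_i\ge1/2$, and let the weights $w_i$ satisfy $\sum_ie^{-w_i}\le1$. There is an estimator from $M$ independent samples such that, for every distribution $Q$ and an absolute constant $C$,*

$$\mathbb E\,h^2(\hat Q,Q)\le C\inf_i\Big[h^2(Q,\mathcal M_i)+\frac{m_i+w_i}M\Big].$$

**Proof of Theorem 2.**

*Detection.* Given the unflagged set $A=S^c$, let the $r\le K$ columns of $U$ be an orthonormal basis of $\Pi_AV$. For $J\subseteq A$ with $|J|=r+1$, define the linear functional $\ell_J(\psi)=\det[\,U_J\mid\psi_J\,]$, where the subscript selects rows. For $E\subseteq A$, the Cauchy–Binet and Gram determinant formulas give

$$\sum_{J\subseteq E}|\ell_J(\psi)|^2=\det(U_E^\dagger U_E)\,\delta_V(E)\le\delta_V(E),\tag{8}$$

with equality when $E=A$. Since $\delta_V(A)\le\|\psi\|^2$ for every vector $\psi$, the operators $\ell_J^\dagger\ell_J$ sum to at most the identity. Complete them to a measurement with a null outcome. On outcome $J$, add $J$ to $S$.

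Run this for $M$ shots from $S=\emptyset$, and let $Z$ count the non-null outcomes. Fix $T$. The argument of Lemma 1, with (8) giving the flagging probabilities, yields

$$\mathbb E\,\delta_V(S^c)\le\frac{\mathbb EZ}M\le\frac{|T|}M+\delta_V(T^c),\qquad|S|\le(K+1)Z.\tag{9}$$

*Measurement.* Measure the other $M$ copies with $\{d\,|v\rangle\langle v|\,\mathrm dv\}$, where $\mathrm dv$ is the uniform measure on unit vectors. Let $Q_\chi$ be the outcome distribution for a state $\chi$. For two states, put $s^2=1-|\langle\chi|\chi'\rangle|^2$ and $e=\min_\theta\|\chi-\mathrm e^{i\theta}\chi'\|$, so that $s\le e\le\sqrt2s$.

The difference of their projectors has nonzero eigenvalues $\pm s$. Hence

$$\|Q_\chi-Q_{\chi'}\|_1=s\,d\,\mathbb E\big||v_1|^2-|v_2|^2\big|=s.$$

For the last step, write $|v_i|^2=X_i/\sum_jX_j$ with independent unit exponentials $X_i$. The ratios are independent of the sum, which has mean $d$, and $\mathbb E|X_1-X_2|=1$. Measurement cannot decrease fidelity, so $h\le e$. Together these give

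$$e/3\le s/2\le h(Q_\chi,Q_{\chi'})\le e.\tag{10}$$

*Selection.* For $I\subseteq S$, define

$$W_I=\Pi_SV+\Pi_{S^c}V+\operatorname{span}\{|x\rangle:x\in I\},\qquad\mathcal M_I=\{Q_\chi:\chi\in W_I,\ \|\chi\|=1\}.$$

Take a maximal $\epsilon$-separated subset of $\mathcal M_I$, and consider its points in a ball of radius $t\epsilon$. Align the phases of their state vectors with one of them. By (10), these vectors are $\epsilon$-separated and lie in a Euclidean ball of radius $6t\epsilon$. A volume comparison bounds their number by $(1+12t)^{2\dim W_I}\le\exp(2t^2\dim W_I)$. We may therefore take $m_I=4K+2|I|$.

Choose $w_I=|I|\ln(K+1)+|S|/(K+1)$. Then

$$\sum_{I\subseteq S}\exp(-w_I)=\Big(1+\frac1{K+1}\Big)^{|S|}\exp\Big(-\frac{|S|}{K+1}\Big)\le1.$$

Apply the model selection theorem conditionally on $S$, and let $\hat\psi$ minimize $h(Q_{\hat\psi},\hat Q)$. By the triangle inequality and (10), its infidelity with $\psi$ is at most $16h^2(\hat Q,Q_\psi)$.

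For $I=T\cap S$, the squared distance from $\psi$ to $W_I$ is at most $\delta_V(T^c)+\delta_V(S^c)$. This squared distance equals the least infidelity between $\psi$ and a state in $W_I$. By (10), $h^2(Q_\psi,\mathcal M_I)$ is at most twice as large. Finally,

$$m_I+w_I\le4K+2|T|+|T|\ln(K+1)+Z.$$

Taking expectations and using (9) proves the theorem. ∎

## Appendix C: Why Postprocessing Alone Cannot Match Interference

We prove Theorem 3. We use twice the observation that if $p_x>p_y$ but $\hat p_x\le\hat p_y$, then

$$\big(\sqrt{\hat p_x}-\sqrt{p_x}\big)^2+\big(\sqrt{\hat p_y}-\sqrt{p_y}\big)^2\ge\tfrac12\big(\sqrt{p_x}-\sqrt{p_y}\big)^2.\tag{11}$$

**(a)** Take $p_0=1/2$, $p_x=1/(2(d-1))$ for $x\ne0$, and $\psi_x=\sqrt{p_x}$.

If $\lambda\le1/2$, then $\mathbb E\hat p_0\le5/16$. By convexity, $\mathbb E\,h^2\ge(\sqrt{1/2}-\sqrt{5/16})^2>1/50$, which exceeds the claimed bound.

If $\lambda>1/2$, we use that a binomial variable $Y$ with parameters $N\ge2$ and $t\in[1/N,1-1/N]$ satisfies $\mathbb E|Y-Nt|\ge\sqrt{Nt(1-t)/2}$ [19]. Also $\mathbb E|X-c|\ge\frac12\mathbb E|X-\mathbb EX|$ for any random variable $X$ and constant $c$. Since $d\ge8$,

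$$\mathbb E\|\hat p-p\|_1\ge\frac\lambda2\sum_{x\ne0}\sqrt{\frac{p_x(1-p_x)}{2N}}\ge\frac14\sqrt{\frac{13(d-1)}{56N}}\ge\frac14\sqrt{\frac d{5N}}.$$

Thus $\mathbb E\,h^2\ge\frac14(\mathbb E\|\hat p-p\|_1)^2\ge d/(320N)$.

**(b)** Let $\phi$ be the uniform superposition of $m=kg$ strings, divided into $k$ groups of size $g$. Then $d/(2n)\le m\le d/n$, so $d\max_xq_x\le2n$. Put $a^2=m\ln g/(4N)\le1$.

Choose one string $J_l$ from each group $l$, uniformly and independently. Let $p_x=(1+a)/(m+ka)$ on the chosen strings, and $p_x=1/(m+ka)$ on the other $m-k$ strings. The state $\psi_x=\sqrt{p_x}$ lies in $\mathcal F_k(\phi)$, and

$$\mathrm{KL}(p\|q)\le\chi^2(p\|q)=\frac{a^2(1-1/g)}{g(1+a/g)^2}\le\frac{a^2}g.$$

Let $Y$ denote the $N$ samples. Because the $J_l$ are independent, their mutual informations with $Y$ satisfy

$$\sum_lI(J_l;Y)\le I(J;Y)\le\frac{Na^2}g=\frac k4\ln g.$$

Guess each $J_l$ by maximizing $\hat p$ over group $l$. By Fano's inequality, the expected number of wrong guesses is at least $k(1-\frac14-\frac{\ln2}{\ln g})\ge k/2$. By (11), each wrong guess contributes to $h^2$ at least

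$$\frac{(\sqrt{1+a}-1)^2}{2(m+ka)}\ge\frac{8(\sqrt2-1)^2a^2}{17m}\ge\frac{\ln g}{50N}.$$

This proves (b).

The matching upper bound in Table 1 follows from the model selection theorem. For each $T$ of size $k$, take the distributions whose square roots lie in the span of $(|\phi_x|)_x$ and the basis vectors in $T$. A volume comparison gives metric dimension $O(k)$, and the weights $k\ln d$ are admissible. The resulting error is $O(kn/N)$.

**(c)** Give the amplitudes in (b) independent uniform phases. For a count vector $t$, let $|t\rangle$ be the normalized sum of all length-$N$ sequences with those counts. Averaging over the phases removes all terms between different count vectors and leaves

$$\sum_t\Pr\nolimits_p[\text{counts}=t]\;|t\rangle\langle t|.$$

This state can be prepared from $N$ classical samples without knowing $p$. The loss does not depend on the phases, so the average-case bound proved in (b) applies to every measurement.

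**(d)** Divide $k$ strings into $k/2$ pairs, and put $a^2=k/(16N)\le1$. For independent uniform signs $\sigma_l$, give pair $l$ the amplitudes $\sqrt{(1+\sigma_la)/k}$ and $\sqrt{(1-\sigma_la)/k}$. These states lie in $\mathcal F_k(\phi)$, with the multiple of $\phi$ equal to zero.

States differing in one sign have inner product at least $1-2a^2/k$. Their $N$-fold copies are within trace distance $\sqrt{4Na^2/k}=1/2$. Any guess of a sign is therefore wrong with probability at least $1/4$. Guess each sign from the order of $\hat p$ within its pair. By (11), a wrong guess costs at least $a^2/(2k)$, so

$$\mathbb E\,h^2\ge\frac k2\cdot\frac14\cdot\frac{a^2}{2k}=\frac k{256N}.\qquad∎$$

## Appendix D: Effects of State Preparation Noise

We prove Theorem 4.

**(a)** Let $\Psi=|\psi\rangle\langle\psi|$. For any projector $\Delta$, the triangle inequality in Frobenius norm gives

$$\sqrt{\operatorname{tr}\rho\Delta}\le\|\Delta\Psi\rho^{1/2}\|_F+\|(I-\Psi)\rho^{1/2}\|_F\le\sqrt{\langle\psi|\Delta|\psi\rangle}+\sqrt\eta.$$

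Applying this to $\Delta_{T^c}$ gives $R_N(\rho)\le2R_N(\psi)+2\eta$. Since measurement cannot decrease fidelity, $h^2(p,p^\psi)\le2(1-\sqrt{1-\eta})\le2\eta$. The claim follows from Theorem 1 and $h^2(\hat p,p^\psi)\le2h^2(\hat p,p)+2h^2(p,p^\psi)$.

**(b)** Let $\mu_1>\mu_2$ be the two largest eigenvalues of $\rho$. The main theorem of [18] provides an absolute constant $C_0$ and a channel, independent of $\rho$, that maps $\rho^{\otimes N}$ to a state of fidelity at least $1-\epsilon$ with $\psi^{\otimes m}$ whenever

$$N\ge C_0m\Big(1+\frac{1-\mu_1}{\epsilon(\mu_1-\mu_2)^2}\Big).$$

We may assume $C_0\ge1$. Take $\epsilon=1/36$, and let $m$ be the largest even integer not exceeding $N\Gamma^2/(37C_0)$. If $N\ge74C_0/\Gamma^2$, then $2\le m\le N$ and $N/m\le74C_0/\Gamma^2$. The output of the channel is within trace distance $1/6$ of $\psi^{\otimes m}$.

Run I-HPQS with $b=n$ on these $m$ registers. On exact copies, Theorem 1 and Markov's inequality give $h^2\le72R_m(\psi)$ with probability at least $5/6$. On the actual output, the same event has probability at least $2/3$. Definition (2) gives $R_m(\psi)\le(N/m)R_N(\psi)$, which completes the proof. ∎
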